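# LARGE DEVIATIONS OF A MODIFIED JACKSON NETWORK: A DIRECT PROOF

Claude

*Autonomous unpublished manuscript*

Consider a stable two node Jackson network in which the second server assists the first whenever its own queue is empty. Foley and McDonald found the exponential decay rate of the probability that the first queue overflows during a busy cycle, and determined whether the least action path is a jitter path, a cascade or a bridge. We give a short, self-contained proof of their theorem. An algebraic identity locates the optimal change of measure in all three cases, and no sample path large deviation principle is needed.

## 1. Introduction

This paper gives an elementary proof of the main result, Theorem 4, of Foley and McDonald [4]. In their network a long queue at node 1 builds up in one of three ways. The process may *jitter* along the $x$-axis. It may follow a *bridge*, which runs along this axis but spends a vanishing fraction of time on it. Or it may climb the $y$-axis and then *cascade* into node 1. The proof in [4] starts from the flat boundary theory of Shwartz and Weiss [13], reduces to three families of piecewise linear paths, solves a nonlinear program for each family and compares the answers.

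Several general theories cover such walks in a quadrant. Large deviations are studied in [1, 8], and exact asymptotics in [5, 6]. Miyazawa [11] obtains stationary decay rates by matrix analytic methods, with modified Jackson networks among his examples. Kobayashi and Miyazawa [9] obtain these rates from the convergence domain of the stationary transform, a lower bound from [1] and Markov additive processes.

We use none of these results. Instead, we show that a weighted sum of the interior and boundary generating functions factors, and that one factor is monotone. This singles out a point $\theta^*$, and everything else is a verification at that point. The tools are convexity, Dynkin's formula, an exponential change of measure and Doob's inequality. A remark at the end credits the sources of the verification techniques.

Section 2 describes the network and the result. Section 3 finds $\theta^*$ and bounds the overflow probability from above. Section 4 constructs the least action path, proves the lower bound and assembles the theorem.

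## 2. Notation and main results

Node $i$ receives a Poisson stream of rate $\bar\lambda_i\ge0$ from outside and has exponential service times of rate $\mu_i>0$. A customer served there joins the other queue with probability $r_{i,3-i}$ and exits with probability $r_{i,0}=1-r_{i,3-i}$. While queue 2 is empty, node 1 serves at rate $\mu_1^*\ge\mu_1$. As in [4], we suppose that $r_{1,2}r_{2,1}<1$ and that the solution of

$$\lambda_i=\bar\lambda_i+\lambda_{3-i}r_{3-i,i},\qquad i=1,2,\tag{2.1}$$

has $\lambda_1,\lambda_2>0$. Put $\rho_i=\lambda_i/\mu_i$. We use stability only through the inequalities

$$\rho_2<1,\qquad \lambda_1<\rho_2\mu_1+(1-\rho_2)\mu_1^*.\tag{2.2}$$

These hold whenever a stationary distribution $\pi$ exists. Indeed, the throughputs then solve (2.1), so $\rho_2=\pi(y>0)$ and $\lambda_1=\mu_1\pi(x>0,y>0)+\mu_1^*\pi(x>0,y=0)$, while $\pi(0,0)>0$.

Let $W$ be the queue length process, with states $w=(x,y)$, jump rates $q$ and generator $Q$. Let $P_\ell$ be the probability that $W$, started at the origin, reaches $x=\ell$ before returning there. Equivalently, the scaled process $W(\ell t)/\ell$ reaches $x=1$ before returning.

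Since $\lambda_i>0$, a customer can be added to either queue in at most two jumps. Since $r_{1,2}r_{2,1}<1$, a customer can be removed from a nonempty queue in at most two jumps. These *unit moves* leave the other queue as it was and never have the origin as an intermediate state.

Define

$$M_w(\theta)=\sum_d q(w,w+d)(e^{\theta\cdot d}-1),\qquad\text{so that}\qquad Qe^{\theta\cdot w}=M_w(\theta)e^{\theta\cdot w}.$$

We write $M^+$, $M^-$ and $\tilde M$ for $M_w$ in the interior, on the positive $x$-axis and on the positive $y$-axis, respectively. Each is strictly convex, because its jumps span the plane. [On the $x$-axis, use $(0,1)$ and a service completion if $\bar\lambda_2>0$, and $(1,0)$ and $(-1,1)$ otherwise. The $y$-axis is symmetric.] Each vanishes at $0$, so each satisfies

$$\theta\cdot\nabla M(\theta)>0\qquad\text{if }M(\theta)=0\text{ and }\theta\ne0.\tag{2.3}$$

Some jump leaves each axis, so

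$$\partial_2M^->0,\qquad\partial_1\tilde M>0.\tag{2.4}$$

By the unit moves, every $\theta\neq0$ has $\theta\cdot d>0$ for some interior jump $d$. Hence the *egg* $\{M^+\le0\}$ is compact. Let $\theta^b$ be its easternmost point, and let $\theta^0$ be its easternmost point on the $\theta_1$-axis. Let $\Gamma$ be the closed boundary arc running counterclockwise from $\theta^0$ to $\theta^b$, with the origin removed if $\theta^0=0$. Put $c=\log\rho_2^{-1}>0$. Following [4], define two more points:

- $\theta^j$ is the zero of $M^-$ on $\Gamma$ if there is one, and $\theta^b$ otherwise. We shall see that there is at most one.
- $\theta^c$ is the point of $\Gamma$ at height $c$ if there is one and

$$\rho_1^{-1}>r_{1,0}+r_{1,2}\rho_2^{-1}.\tag{2.5}$$

  Otherwise $\theta^c=\theta^b$.

Next we recall the action. Let $\Lambda^+$, $\Lambda^-$ and $\tilde\Lambda$ be the Legendre transforms of $M^+$, $M^-$ and $\tilde M$. The local rate of a velocity $v$ at $w$ is $\Lambda(v,w)=\Lambda^+(v)$ in the interior. On the $x$-axis it is

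$$\Lambda(v,w)=\min\{\beta\Lambda^+(v^+)+(1-\beta)\Lambda^-(v^-):\ 0\le\beta\le1,\ \beta v^++(1-\beta)v^-=v\},\tag{2.6}$$

with $0\cdot\infty=0$. On the $y$-axis, $\tilde\Lambda$ replaces $\Lambda^-$. The minimum exists because the transforms are nonnegative, lower semicontinuous and superlinear. The weight $1-\beta$ represents the fraction of time on the axis.

Let $F$ be the set of absolutely continuous paths $p$ in the quadrant that start at the origin, avoid it afterward and stop at the first time $T$ at which $p_1(T)=1$. The action of $p$ is

$$I(p)=\int_0^T\Lambda(\dot p(s),p(s))\,ds.$$

Motion at constant velocity along an axis is a *jitter* if the minimizing $\beta$ is less than 1, and a *bridge* if it equals 1. A *cascade* jitters up the $y$-axis and then moves at constant velocity to $(1,0)$. Let $F_i$ and $F_x$ be the constant velocity paths through the interior and along the $x$-axis, and let $F_c$ be the cascades.

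We will show that the decay rate of $P_\ell$ and the least action both equal $\min\{\theta_1^j,\theta_1^c,\theta_1^b\}$. The least action path is a jitter path if $\theta^j\ne\theta^b$, a cascade if $\theta^c\ne\theta^b$, and a bridge otherwise. Theorem 1 gives the full statement.

## 3. An identity and a bound

Write $z_i=e^{\theta_i}$ and

$$a_i=z_i-r_{i,0}-r_{i,3-i}z_{3-i}=(z_i-1)-r_{i,3-i}(z_{3-i}-1).$$

Service at node $i$ at rate $\mu$ contributes $-\mu a_i/z_i$ to $M_w$. Arrivals from outside contribute $\bar\lambda_1(z_1-1)+\bar\lambda_2(z_2-1)$, which equals $\lambda_1a_1+\lambda_2a_2$ by (2.1). Therefore

$$\begin{aligned}
M^+&=(\lambda_1-\mu_1/z_1)a_1+(\lambda_2-\mu_2/z_2)a_2,\\
M^-&=(\lambda_1-\mu_1^*/z_1)a_1+\lambda_2a_2,\\
\tilde M&=\lambda_1a_1+(\lambda_2-\mu_2/z_2)a_2.
\end{aligned}\tag{3.1}$$

Eliminating $a_2$ from the first two lines gives the key identity

$$\rho_2z_2M^++(1-\rho_2z_2)M^-=\frac{a_1}{z_1}H,\qquad H:=\lambda_1z_1+(\mu_1^*-\mu_1)\rho_2z_2-\mu_1^*.\tag{3.2}$$

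The function $H$ is strictly increasing in $\theta_1$ and nondecreasing in $\theta_2$. The second inequality in (2.2) says exactly that $H(0)<0$.

The curve $a_1=0$ consists of the points $\eta(t)=(\log(r_{1,0}+r_{1,2}e^t),\,t)$, and $a_1>0$ to the east of it. On this curve $a_2=(1-r_{1,2}r_{2,1})(e^t-1)$, so (3.1) gives

$$M^+(\eta(t))=\tilde M(\eta(t))\quad\begin{cases}<0,&0<t<c,\\=0,&t=0\text{ or }t=c.\end{cases}\tag{3.3}$$

At height $c$ we have $M^+=(\lambda_1-\mu_1/z_1)a_1$ and $H=\lambda_1z_1-\mu_1$. Thus the zeros of $M^+$ at that height are

$$\eta:=\eta(c)\qquad\text{and}\qquad\sigma:=(\log\rho_1^{-1},\,c).$$

Condition (2.5) says that $a_1(\sigma)>0$, that is, that $\sigma$ lies strictly east of $\eta$. Both coefficients in the formula for $M^+$ vanish at $\sigma$, and we obtain

$$H(\sigma)=0,\qquad\nabla M^+(\sigma)=(\lambda_1a_1(\sigma),\ \lambda_2a_2(\sigma)).\tag{3.4}$$

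### 3.1. *The optimal twist*

**LEMMA 1.** *Both coordinates increase strictly along $\Gamma$. On $\Gamma$ we have $\partial_1M^+>0$ and $\partial_2M^+\le0$, with equality only at $\theta^b$. Moreover, $H\le0$ somewhere on $\Gamma$.*

PROOF. Let $\kappa=\bar\lambda_1+\mu_2r_{2,1}\ge\lambda_1$. On the $\theta_1$-axis, $M^+=(z_1-1)(\kappa-\mu_1/z_1)$, so $z_1=\max\{1,\mu_1/\kappa\}$ at $\theta^0$. Hence

$$\begin{aligned}
\partial_2M^+(\theta^0)&=\bar\lambda_2+\mu_1r_{1,2}/z_1-\mu_2(r_{2,0}+r_{2,1}z_1)\\
&\le\bar\lambda_2+\kappa r_{1,2}-\mu_2=(1-r_{1,2}r_{2,1})(\lambda_2-\mu_2)<0.
\end{aligned}$$

Also $\partial_1M^+(\theta^0)\ge0$, strictly if $\theta^0\ne0$ by (2.3). The outward normal $\nabla M^+$ turns strictly counterclockwise along $\Gamma$ until it points due east at $\theta^b$. This proves the first two statements.

If $\theta^0=0$, then $H<0$ near $\theta^0$. Otherwise $\lambda_1z_1=\lambda_1\mu_1/\kappa\le\mu_1$ at $\theta^0$, so $H(\theta^0)\le-(\mu_1^*-\mu_1)(1-\rho_2)\le0$. □

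Thus $H$ increases strictly along $\Gamma$, and we can define

$$\theta^*=\text{the last point of }\Gamma\text{ at which }H\le0.\tag{3.5}$$

It satisfies $\theta_1^*>0$ and $\theta_2^*\ge0$. It is the only possible zero of $H$ on $\Gamma$, and it is a zero if $\theta^*\ne\theta^b$.

**LEMMA 2.** *We have $\theta_2^*\le c$ and $M^-(\theta^*)\le0$, and exactly one of the following cases holds.*

- **(J)** *$\theta_2^*<\min\{c,\theta_2^b\}$. Then $\theta^j=\theta^*$, $\theta^c=\theta^b$ and $M^-(\theta^*)=0$.*
- **(C)** *$\theta_2^*=c<\theta_2^b$. Then $\theta^c=\theta^*=\sigma$, $\theta^j=\theta^b$, $M^-(\theta^*)<0$ and (2.5) holds.*
- **(B)** *$\theta^*=\theta^b$. Then $\theta^j=\theta^c=\theta^b$.*

PROOF. Since $\partial_1M^+>0$ on $\Gamma$, each point of $\Gamma$ is the easternmost point of the egg at its height. So if $\Gamma$ reaches height $c$, it does so at the more eastern of $\sigma$ and $\eta$. There $H\ge0$, with equality only at $\sigma$. Consequently $\theta_2^*\le c$, with equality if and only if $\sigma\in\Gamma$, in which case $\theta^*=\sigma$.

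Furthermore, by (3.4) and Lemma 1, $\sigma\in\Gamma$ if and only if $\Gamma$ reaches height $c$ and (2.5) holds. So $\theta^c=\theta^*$ if $\theta_2^*=c$, and $\theta^c=\theta^b$ otherwise.

A zero of $M^-$ on $\Gamma$ has $a_1\ne0$, since otherwise (3.1) gives $a_1=a_2=0$ and $\theta=0$. By (3.2) it is a zero of $H$, so it is $\theta^*$. Thus $\theta^j=\theta^*$ if $M^-(\theta^*)=0$, and $\theta^j=\theta^b$ otherwise.

It remains to find the sign of $M^-(\theta^*)$. By (3.3), $\eta(\theta_2^*)$ lies in the egg, so $a_1(\theta^*)\ge0$. If $\theta_2^*<c$, then (3.2) gives $M^-(\theta^*)\le0$, with equality when $\theta^*\ne\theta^b$. If $\theta_2^*=c$, then (3.1) and (3.4) give

$$M^-(\sigma)=\rho_1(\mu_1-\mu_1^*)a_1+\lambda_2a_2\le\partial_2M^+(\sigma)\le0,$$

and the last inequality is strict when $\sigma\ne\theta^b$. □

### 3.2. *The upper bound*

**LEMMA 3.** $\limsup_{\ell\to\infty}\ell^{-1}\log P_\ell\le-\theta_1^*$.

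PROOF. Fix $s\in(0,1)$. By strict convexity, $M^+$ and $M^-$ are negative at $s\theta^*$. For small $\delta>0$, the point $\theta=s\theta^*+(0,\delta)$ therefore satisfies

$$M^+(\theta)<0,\qquad M^-(\theta)<0,\qquad0<\theta_2<c.$$

The arrivals contribute a positive amount to $M^-(\theta)$, so the service term $-\mu_1^*a_1/z_1$ is negative. Hence $\zeta:=\eta(\theta_2)$ has $\zeta_1<\theta_1$ and $\zeta_2=\theta_2$. For $K>0$ put

$$f(w)=e^{\theta\cdot w}+Ke^{\zeta\cdot w}.$$

By (3.3), $M^+(\zeta)=\tilde M(\zeta)<0$. So $Qf<0$ in the interior. On the positive axes,

$$Qf(0,y)=e^{\theta_2y}\bigl(\tilde M(\theta)+K\tilde M(\zeta)\bigr),\qquad Qf(x,0)=M^-(\theta)e^{\theta_1x}+KM^-(\zeta)e^{\zeta_1x}.$$

Choose $K$ so that the first expression is negative. The second is negative for all large $x$. Thus $Qf\le0$ outside a finite set.

The chain is irreducible, so its expected time in this finite set before returning to the origin is finite. Apply Dynkin's formula, stopping when $W$ reaches $x=\ell$ or returns to the origin. Since $f>0$ everywhere and $f\ge e^{\theta_1\ell}$ on $x=\ell$, we get $e^{\theta_1\ell}P_\ell\le C$ with $C$ independent of $\ell$. Finally, $\theta_1=s\theta_1^*$, and we let $s\uparrow1$. □

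## 4. Twisted path approach

Let $M^+(\xi)=0$. A *segment with twist* $\xi$ is a path $u+tv$, $0\le t\le T$, in the closed quadrant, of one of two kinds.

- A *free segment* has $v=\nabla M^+(\xi)$. For such a segment we put $\beta=1$.
- An *axis segment* lies on an axis whose function $M$ (that is, $M^-$ or $\tilde M$) also vanishes at $\xi$. We require the component of $\nabla M^+(\xi)$ normal to this axis to be negative, and we set

$$v=\beta\nabla M^+(\xi)+(1-\beta)\nabla M(\xi).\tag{4.1}$$

  Here $\beta\in(0,1)$ is the unique weight making $v$ parallel to the axis. It exists by (2.4).

In either case $\xi\cdot v>0$ if $\xi\neq0$, by (2.3). The *cost* of the segment is $T\xi\cdot v$, the inner product of its twist and its displacement.

### 4.1. *The candidate path*

We define a path $p^*\in F$ ending at $(1,0)$ in each case of Lemma 2.

In case (J), take the axis segment on the $x$-axis with twist $\theta^*$. In case (B), take the free segment with twist $\theta^*$, whose velocity is horizontal. Both move east, since $\theta^*\cdot v>0$.

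In case (C), $\eta$ is the western of two distinct zeros of $M^+$ at height $c$, so $\partial_1M^+(\eta)<0$. By (3.3), $\eta$ is therefore the twist of an axis segment on the $y$-axis, which moves north since $\eta\cdot v>0$. Follow it to $(0,h)$, where

$$h=-\partial_2M^+(\sigma)/\partial_1M^+(\sigma)>0.$$

Then follow the free segment with twist $\sigma$ to $(1,0)$.

In all three cases the total cost is $\theta_1^*$. For the cascade, this is because $\eta\cdot(0,h)+\sigma\cdot(1,-h)=\sigma_1$.

### 4.2. *Every other path has larger action*

**LEMMA 4.** *The path $p^*$ is the unique minimizer of $I$ on $F$, and $I(p^*)=\theta_1^*$. Where $p^*$ follows an axis, the minimizing weight in (2.6) is the weight $\beta$ of its segment.*

PROOF. We use Fenchel's inequality

$$\Lambda^+(v)\ge\xi\cdot v-M^+(\xi),\qquad\text{with equality if and only if }v=\nabla M^+(\xi),\tag{4.2}$$

and its analogues for $\Lambda^-$ and $\tilde\Lambda$. The equality case shows that the action of a twisted segment is at most its cost. So $I(p^*)\le\theta_1^*$.

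Since $M^\pm(\theta^*)\le0$, taking $\xi=\theta^*$ gives $\Lambda(v,w)\ge\theta^*\cdot v$ off the $y$-axis. At almost every time when a path is on an axis, its velocity is parallel to that axis. For $w$ on the $y$-axis and $v=(0,v_2)$, taking $\xi=0$ and $\xi=\eta$ gives

$$\Lambda(v,w)\ge\max\{0,cv_2\}\ge\theta^*\cdot v,\tag{4.3}$$

because $0\le\theta_2^*\le c$. Integrating, every $p\in F$ satisfies

$$I(p)\ge\theta^*\cdot p(T)=\theta_1^*+\theta_2^*p_2(T)\ge\theta_1^*.$$

So $p^*$ is a minimizer.

Now let $p$ be any minimizer. Then $\theta_2^*p_2(T)=0$, and $\Lambda(\dot p,p)=\theta^*\cdot\dot p$ almost everywhere. In the interior, (4.2) forces $\dot p=\nabla M^+(\theta^*)$. On the $x$-axis, a minimizing mixture in (2.6) must have $v^+=\nabla M^+(\theta^*)$ if $\beta>0$. If $\beta<1$, it must have $v^-=\nabla M^-(\theta^*)$ and $M^-(\theta^*)=0$. As $\dot p$ is horizontal, this is the mixture of $p^*$ in cases (J) and (B), and it is impossible in case (C). In particular, $\dot p_1>0$ almost everywhere off the $y$-axis. So $p$ is on that axis only during an initial interval $[0,s_0]$.

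In case (J), $\theta_2^*<c$, so equality in (4.3) forces $\dot p_2\le0$ on the $y$-axis. The same inequality holds off that axis. Hence $p_2\equiv0$ and $p=p^*$.

In the other two cases $\theta_2^*>0$, so $p$ ends at $(1,0)$. After time $s_0$ its velocity is $\nabla M^+(\theta^*)$. In case (B) this gives $p(s_0)=0$, so $s_0=0$ and $p=p^*$. In case (C) it gives $p(s_0)=(0,h)$. On $[0,s_0]$ we then have $\Lambda(\dot p,p)=\eta\cdot\dot p$, and (4.2) forces the mixture (4.1) with twist $\eta$. Again $p=p^*$. □

### 4.3. *The lower bound*

For $w'\ne0$, let $g(w,w')$ be the probability that $W$, started at $w$, reaches $w'$ before it next enters the origin. For $w',w''\neq0$,

$$g(w,w'')\ge g(w,w')g(w',w''),\qquad g(w,w')\ge e^{-C|w-w'|}.\tag{4.4}$$

The first inequality is the strong Markov property. For the second, join $w$ to $w'$ by unit moves, making all additions before any removals. The probability of each move is bounded below by a positive constant.

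**LEMMA 5.** *For a segment with twist $\xi$ from $u$ to $u'=u+Tv\ne0$,*

$$\liminf_{\ell\to\infty}\frac1\ell\log g(\lfloor\ell u\rfloor,\lfloor\ell u'\rfloor)\ge-\xi\cdot(u'-u).$$

PROOF. Fix $\varepsilon>0$. Let $\mathbf e=(1,1)$ for a free segment, and let $\mathbf e$ be the positive unit vector of the axis for an axis segment. Start $W$ at $w_0=\lfloor\ell(u+\varepsilon\mathbf e)\rfloor$, and put

$$D(t)=W(t)-w_0-tv,\qquad G=\{|D(t)|<\varepsilon\ell/2\text{ for all }t\le\ell T\}.$$

Take $\ell$ large. On $G$, the process stays in the interior if the segment is free. For an axis segment it visits only the interior and the positive part of that axis. In both cases it avoids the origin, and $M_{W(t)}(\xi)=0$ throughout.

Let $P^\xi$ be the law of the chain with rates $q(w,w+d)e^{\xi\cdot d}$. Up to time $t$,

$$\frac{dP}{dP^\xi}=\exp\Bigl(-\xi\cdot(W(t)-w_0)+\int_0^tM_{W(s)}(\xi)\,ds\Bigr).$$

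Hence

$$P(G)\ge e^{-\ell\xi\cdot(u'-u)-|\xi|\varepsilon\ell/2}\,P^\xi(G).\tag{4.5}$$

We claim that $P^\xi(G)\to1$. Under $P^\xi$,

$$N(t)=W(t)-w_0-\int_0^t\nabla M_{W(s)}(\xi)\,ds$$

is a martingale with bounded jumps and jump rates. By Doob's inequality, $m=\sup_{t\le\ell T}|N(t)|$ satisfies $\mathrm E^\xi m^2=O(\ell)$. Let $\tau$ be the first time that $|D|\ge\varepsilon\ell/2$, capped at $\ell T$. It suffices to show that $|D(t)|\le C(1+m)$ for $t\le\tau$.

For a free segment, $D=N$ up to time $\tau$. For an axis segment, let $L(t)$ be the time spent on the axis. By (4.1),

$$D(t)=N(t)+\bigl(L(t)-(1-\beta)t\bigr)\bigl(\nabla M(\xi)-\nabla M^+(\xi)\bigr),\qquad t\le\tau.\tag{4.6}$$

The normal component of $D(t)$ is the distance from $W(t)$ to the axis. Each excursion from the axis starts at distance 1 and has negative normal drift, so this distance is at most $1+2m$. The last vector in (4.6) has a positive normal component. Taking normal components therefore gives $|L(t)-(1-\beta)t|\le C(1+m)$. Substituting this into (4.6) proves the claim.

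Finally, use (4.4) to join $\lfloor\ell u\rfloor$ to $w_0$ and, on $G$, to join $W(\ell T)$ to $\lfloor\ell u'\rfloor$. This multiplies (4.5) by a factor of at least $e^{-C\varepsilon\ell}$, with $C$ independent of $\varepsilon$. Let $\ell\to\infty$ and then $\varepsilon\downarrow0$. □

### 4.4. *Summary*

The lemmas combine to give Theorem 4 of [4].

**THEOREM 1.** *For the modified Jackson network satisfying (2.2),*

$$\lim_{\ell\to\infty}\frac1\ell\log P_\ell=-\inf_{p\in F}I(p)=-\inf_{p\in F_i\cup F_x\cup F_c}I(p)=-\min\{\theta_1^j,\theta_1^c,\theta_1^b\},$$

*and $I$ has a unique minimizer in $F$.*

1. *If $\theta_2^j<\min\{\log\rho_2^{-1},\theta_2^b\}$, the least action is $\theta_1^j$ and the minimizer jitters along the $x$-axis.*
2. *If $\log\rho_2^{-1}<\min\{\theta_2^j,\theta_2^b\}$, the least action is $\theta_1^c=\log\rho_1^{-1}$ and the minimizer is a cascade.*
3. *In all remaining cases $\theta^j=\theta^c=\theta^b$, the least action is $\theta_1^b$ and the minimizer is a bridge.*

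PROOF. We have $P_\ell\ge g(0,(\ell,0))$. Apply (4.4) and Lemma 5 to the one or two segments of $p^*$, whose costs add up to $\theta_1^*$. This gives $\liminf\ell^{-1}\log P_\ell\ge-\theta_1^*$, and Lemma 3 gives the matching upper bound. By Lemma 4, the least action is $\theta_1^*$, and it is attained only by $p^*\in F_x\cup F_c$.

By Lemma 2, $\theta_1^*=\min\{\theta_1^j,\theta_1^c,\theta_1^b\}$. The same lemma shows that the condition in part 1 holds exactly in case (J), and the condition in part 2 holds exactly in case (C). Part 3 is therefore case (B). Section 4.1 and Lemma 4 identify the type of the path in each case. □

For the unmodified network, [4] identifies the cascade regime by time reversal. Formula (3.4) shows that the same criterion holds for every $\mu_1^*$.

**COROLLARY 1.** *The least action path is a cascade if and only if $\rho_2^{-1}<r_{2,0}+r_{2,1}\rho_1^{-1}$.*

PROOF. The inequality says that $a_2(\sigma)<0$. This holds in case (C), by (3.4) and Lemma 1. Conversely, if $a_2(\sigma)<0$, then $r_{2,1}(z_1-1)>z_2-1>0$ at $\sigma$, and so $a_1(\sigma)>0$. Thus $\sigma$ lies above the $\theta_1$-axis on the part of the boundary where the normal has $\partial_1M^+>0>\partial_2M^+$. Hence $\sigma\in\Gamma\setminus\{\theta^b\}$, which is case (C). □

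REMARK. The theorem, the egg and the points $\theta^b$, $\theta^j$, $\theta^c$ are due to Foley and McDonald [4]. The exponentials $e^{\eta(t)\cdot w}$ occur in the Lyapunov functions for Jackson networks of Ignatiouk-Robert and Tibi [7]. Ignatiouk-Robert [6, Section 6] builds Lyapunov functions from two exponentials for general walks in the quadrant. Lemma 4 is a subsolution argument in the spirit of [2, 3], with a single linear function. Puhalskii [12] describes optimal paths in generalized Jackson networks through their twists, or momenta, and the equality $\eta_2=\sigma_2$ is the counterpart of his conservation law. The change of measure in Lemma 5 is classical; see [10, 13].

We do not know of an earlier use of (3.2) and (3.5) for this problem. They replace the three optimization problems of [4] and the comparison of their solutions. They also supply the two inequalities $M^-(\theta^*)\le0$ and $\theta_2^*\le c$ on which both Lemma 3 and Lemma 4 rest.
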